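# A collar proof of the free genus bound for the Morse–Novikov number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rudolph's free genus estimate says that the complement of a knot of free genus $m$ has a Morse map to the circle with at most $4m$ critical points. We prove it in its strongest form, for links and with a prescribed free Seifert surface as a page. The proof adds a collar to the exterior of the surface and lists the resulting pieces in a suitable order.

## 1. The theorem and its earlier proofs

Let $L\subset S^3$ be an oriented link. A *Morse map* for $L$ is a smooth map $f\colon S^3\setminus L\to S^1$ with nondegenerate critical points that equals $(x,z)\mapsto z/|z|$ on a compatibly oriented tubular neighbourhood $L\times D^2$. Such a map represents the class dual to a Seifert surface. Its *page* over $w\in S^1$ is $L\cup f^{-1}(w)$. The *Morse–Novikov number* $\mathcal{MN}(L)$ is the least number of critical points of a Morse map [PRW].

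A Seifert surface $F$ is *free* if it is connected and its exterior is a handlebody. For connected $F$ this is equivalent to $\pi_1(S^3\setminus F)$ being free [H, Theorem 5.2]. The *free genus* $g_f(K)$ of a knot is the least genus of a free Seifert surface.

**Theorem.** *Let $F$ be a free Seifert surface for a link $L$, and let $n=\operatorname{rank}H_1(F)$. There is a Morse map $f$ for $L$ such that:*

1. *$f$ has exactly $2n$ critical points, namely $n$ of index 1 with value $i$ and $n$ of index 2 with value $-i$;*
2. *the page over $1$ is $F$;*
3. *every regular page is free.*

*In particular $\mathcal{MN}(L)\le 2n$, and $\mathcal{MN}(K)\le 4g_f(K)$ for every knot $K$.*

This is the full statement of [R, §5]. In the language used there, $F$ is the small Seifert surface of a free, moderate, self-indexed Morse map with $2n$ critical points.

### Earlier proofs

* **Murasugi sums.** Rudolph [R] constructs Murasugi sums of Morse maps, then twists bands and plumbs annuli to reduce to a surface bounded by the unknot. Hirasawa and Rudolph [HR] report that this proof was inadequate. They prove the estimate after developing further operations on Morse maps.

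* **Tunnel number.** Pajitnov [P] proves $\mathcal{MN}(L)\le 2t(L)$, where $t$ is the tunnel number. The cocores of the bands of $F$ form a tunnel system, so the numerical bound follows. His proof perturbs the differential of a real Morse function by a closed 1-form, and then removes a local maximum by an elimination procedure. It does not produce $F$ as a page. Baker and Manjarrez-Gutiérrez [BM] reprove and generalize his inequality using Heegaard splittings of sutured manifolds.

* **Spines.** Manjarrez-Gutiérrez, Núñez and Ramírez-Losada [MNR, §3] give the simplest earlier proof I know that keeps the given surface. They drill the cocores of the intended 2-handles out of the handlebody. They must then recognize the remainder as a collar with 1-handles, which they do using a spine of $F$ and a system of meridian discs.

### What is new

The new contribution is the proof in §3. It uses no operations on Morse maps, no perturbation or elimination of critical points, and no recognition of a drilled-out manifold. Every piece is an explicit ball, glued along one disc, two discs, or an annulus. The way in which the bands of $F$ run over the handlebody is never examined.

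The idea is to thicken the classical cell structure of a mapping cylinder, in which each cell of the source contributes a cell of one higher dimension. The use of one 2-handle for each circle of a spine is already in [MNR]. Step 1 below resembles the tubing used to amalgamate Heegaard splittings [Sc].

## 2. Handles and Morse maps

We round corners without comment. A 3-ball glued to the boundary of a 3-manifold along two disjoint discs is a 1-handle, and one glued along an annulus is a 2-handle. Gluing on a ball along a single disc does not change the manifold. Neither does gluing on a collar along a subsurface of the boundary.

Given a Seifert surface $F$, choose a tubular neighbourhood $L\times D^2$ that meets $F$ in $L\times[0,1]$. Remove its interior from $S^3$ and cut along what remains of $F$. The result is the exterior $M$ of $F$, and
$$\partial M=F^+\cup\bigl(L\times[0,2\pi]\bigr)\cup F^- ,$$
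where $F^+$ and $F^-$ are the two sides of $F$, at angles $0$ and $2\pi$.

A *handle decomposition of $(M,F^+)$* is a diffeomorphism of this pair with one obtained from $(F\times[0,1],F\times\{0\})$ by attaching handles away from $F\times\{0\}$. We use only the textbook correspondence between handles and critical points. See [Mi, §3], and [G2, §3] for link exteriors.

**Standard fact.** *A handle decomposition of $(M,F^+)$ gives a Morse map with regular page $F$ over $1$, having one critical point of index $k$ for each $k$-handle and no others. The arguments in $(0,2\pi)$ of the critical values may be prescribed in the order of attachment, and handles attached simultaneously may share a value. Conversely, a Morse map with regular page $F$ gives a handle decomposition with one $k$-handle for each critical point of index $k$.*

Here is why the boundary of $F$ causes no difficulty. Slide the attaching regions off the side $\partial F\times[0,1]$. By uniqueness of collars, this side may be identified with $L\times[0,2\pi]$. Milnor's construction changes the height function only near the handles. It therefore gives a Morse function $\varphi\colon M\to[0,2\pi]$ with $\varphi^{-1}(0)=F^+$ and $\varphi^{-1}(2\pi)=F^-$, equal to the angle on the side. After collars are matched, $e^{i\varphi}$ is smooth across $F$ and extends by $z/|z|$ to $S^3\setminus L$.

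## 3. Proof of the theorem

Since $F$ is connected, it is a disc with $n$ disjoint bands. The handlebody $M$ has genus $n$, because its boundary is the double of $F$. So it is a ball with $n$ disjoint 1-handles. Write
$$F=D\cup\beta_1\cup\dots\cup\beta_n,\qquad M=B\cup h_1\cup\dots\cup h_n .$$
Identify $F$ with $F^+\subset\partial M$. An isotopy of $M$ can shrink the disc $D$ into any nonempty open subset of the connected surface $\partial M$. We may therefore choose the decomposition of $M$ so that $D$ lies in $\partial B$ and misses every $h_j$.

Glue a collar $F\times[0,2]$ to $M$ by identifying $F\times\{2\}$ with $F^+$. Call the result $\widehat M$. Then $(\widehat M,F\times\{0\})\cong(M,F^+)$, and $\widehat M$ consists of the following pieces.

```
             +-----------------------------------------+
 M           |   ball B with 1-handles h_1, ..., h_n   |
             +---------+------------+-----+------------+
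 F × [1,2]   | D×[1,2] | β_1×[1,2]  | ... | β_n×[1,2]  |
             +---------+------------+-----+------------+
 F × [0,1]   |                                         |
             +-----------------------------------------+
```

Start with $F\times[0,1]$ and add the other pieces in three steps.

**Step 1. Add $(D\times[1,2])\cup B$.** This is a ball, since it consists of two balls meeting in the disc $D\times\{2\}$. It meets $F\times[0,1]$ in the single disc $D\times\{1\}$, so adding it changes nothing.

**Step 2. Add $h_1,\dots,h_n$.** Each meets what has been built exactly in its two feet on $B$. These are $n$ disjoint 1-handles. All of $M$ is now present.

**Step 3. Add the cubes $\beta_j\times[1,2]$.** Each meets what has been built in exactly four faces: the bottom $\beta_j\times\{1\}$, the top $\beta_j\times\{2\}$, and the two ends $(\beta_j\cap D)\times[1,2]$. These four faces form an annulus, so the cubes are $n$ disjoint 2-handles.

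This exhausts $\widehat M$. The standard fact now gives a Morse map satisfying (1) and (2). Taking $n=2g_f(K)$ gives the bound for knots.

For (3), every regular page is isotopic either to $F$ or to the page $S$ over $-1$. The surface $S$ is $F$ with $n$ tubes added, so it is connected. To build its exterior, start with a product neighbourhood of $F$ and go round the circle towards $-1$ in both directions. Going forwards we pass $n$ critical points of index 1. Going backwards we pass $n$ of index 2, which have index 1 in that direction. So the exterior of $S$ is the handlebody $F\times[0,1]$ with $2n$ further 1-handles, and $S$ is free. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

**Surfaces that are not free.** Let $F$ be any connected Seifert surface, let $n=\operatorname{rank}H_1(F)$, and suppose its exterior $M$ has Heegaard genus $g$. Since $\chi(M)=1-n$, the manifold $M$ is a ball with $g$ 1-handles and $g-n$ 2-handles. Arrange that $D$ misses all of them, and add them all in Step 2. The same proof shows that $F$ is a regular page of a Morse map with $2g$ critical points.

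**Sharpness.** By [MNR] there are knots of free genus one and handle number two, that is, with $\mathcal{MN}=4$. Baker [B] proved that $\mathcal{MN}$ is additive under connected sum of knots. A sum of $m$ such knots has $g_f\le m$ and $\mathcal{MN}=4m$, so the bound is attained for every $m$.

**Murasugi sums.** The tool developed in [R] to prove the theorem can also be obtained by listing pieces in order. I include this for completeness and claim no novelty for it. The splitting used is Stallings's [St], the statement for handle numbers is Goda's [G1], and [OP] treats all dimensions.

**Proposition.** *Let $F$ be a Murasugi sum of Seifert surfaces $A$ and $A'$ that are regular pages of Morse maps $f$ and $f'$. Then $F$ is a regular page of a Morse map with as many critical points of each index as $f$ and $f'$ together. In particular, if $f$ and $f'$ are minimal, then*
$$\mathcal{MN}(\partial F)\le\mathcal{MN}(\partial A)+\mathcal{MN}(\partial A').$$

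*Proof.* By definition, $F=A\cup A'$, and a sphere $\Sigma$ divides $S^3$ into balls $V\supset A$ and $V'\supset A'$, with $A\cap\Sigma=A'\cap\Sigma=P$ the summing polygon. Label them so that the positive side of $P$ faces $V$. We regard the exterior of a surface as $S^3$ cut open along it. The disc $Q=\overline{\Sigma\setminus P}$ divides the exterior of $F$ into pieces $X$ and $X'$, coming from $V$ and $V'$.

The exterior of $A$ is $X\cup_Q V'$. Absorbing the ball $V'$ identifies this exterior and its positive side with $(X,A^+)$. The exterior of $A'$ is $X'\cup_Q V$. Absorbing the ball $V$ pushes $P^+$ onto $Q$. It therefore identifies this exterior and its positive side with $(X',R)$, where $R=(A'\setminus P)^+\cup Q$.

Start with an external collar on $F^+$. Add $X$, which meets it in $A^+$. Then add $X'$, which meets what has been built in $R$. By the standard fact, the first addition amounts to a collar on $A^+$ followed by the handles of $f$. The second amounts to a collar on $R$ followed by the handles of $f'$. Applying the standard fact once more gives the required map. ∎
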